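\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\cl}{cl}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{oque}[thm]{Open Question}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\title{\scshape Infinite graphic matroids,\\ metric spaces and ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bowler, Carmesin and Christian proved that the infinite graphic matroids are those induced by graph-like spaces. We show that the space can be taken to be a contraction of a metrizable one exactly when all circuits are countable, and so whenever the matroid is $3$-connected. For such matroids, it can be taken to be a minor of a graph with some of its ends exactly when every circuit has finite connectivity to every cocircuit.

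The last condition can fail: we construct a $3$-connected planar matroid that is not a minor of any $\Psi$-matroid. This example disproves the linking conjecture of Bruhn and Wollan, and shows that matroid intersection fails even for countable planar matroids.
\end{abstract}

\section{Introduction}

A matroid is \emph{tame} if no circuit has infinitely many elements in common with a cocircuit. It is \emph{graphic} if it is tame and each of its finite minors is the cycle matroid of a graph, and \emph{planar} if these graphs can be chosen planar. Bowler, Carmesin and Christian \cite{BCC} proved that the graphic matroids are exactly those induced by graph-like spaces, and that the $3$-connected ones have only countable circuits.

Their space comes from a compactness argument, and its vertices live in a product with one factor for each cocircuit. The standard examples are far more concrete. They are the \emph{$\Psi$-matroids} \cite{DP,BCdet}, which arise from the space $|H|_\Psi$ formed by a graph $H$ and a set $\Psi$ of its ends. It has been asked whether every $3$-connected graphic matroid is a minor of a $\Psi$-matroid \cite[Problem 3.2]{OP}. The closest positive result that we know assumes that a graph is already given: a tame matroid whose circuits are topological circles and whose cocircuits are bonds of a locally finite graph is a $\Psi$-matroid \cite{BCubi}.

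In this paper we determine how close to a graph the representing space can be brought. Our first result produces a graph from the matroid alone. The graph $H$ is partitioned along a tree, and the space $H_\Psi$ is formed by adding to $H$ a set $\Psi$ of ends of that \emph{tree}. There is no restriction on the size of the ground set.

\begin{thm}\label{metric}
The following are equivalent for a matroid $M$.
\begin{enumerate}
\item $M$ is graphic and all its circuits are countable.
\item $M$ is induced by a contraction of a metrizable graph-like space.
\item $M$ is induced by $H_\Psi/F$, where $H$ is a graph with a tree-partition, $\Psi$ is a set of rays of the tree, and $F$ is the edge set of a forest in $H$.
\end{enumerate}
In particular, every $3$-connected graphic matroid satisfies 2 and 3.
\end{thm}

The contraction accounts for vertices with no countable neighbourhood basis, such as the one in the last example of \cite{BCC}.

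Next we decide when the ends of the tree can be replaced by ends of the graph. Call a matroid \emph{strongly tame} if for every circuit $o$ and every cocircuit $b$ there is a set $A$ of finite connectivity such that $o\sm A$ and $b\cap A$ are finite. Problem 5.4 of \cite{OP} asks whether all tame matroids have this property.

\begin{thm}\label{ends}
A graphic matroid whose circuits are countable is induced by a minor of some space $|H|_\Psi$ if and only if it is strongly tame.
\end{thm}

In these two theorems, the space from which we take the minor is not required to induce a matroid itself. For Theorem \ref{ends} we can arrange this too if $M$ is countable and its sets of circuits and cocircuits are analytic (Corollary \ref{analytic}).

Our third result shows that Theorem \ref{metric} cannot be strengthened to graphs with ends. It answers both problems from \cite{OP} negatively.

\begin{thm}\label{example}
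There is a countable $3$-connected planar matroid that is not strongly tame. It is not a minor of any $\Psi$-matroid.
\end{thm}

The matroid is induced by an explicit subset of the plane, adapted from a classical continuum of Knaster. It bears on two further conjectures. Bruhn and Wollan \cite{BW} proved Tutte's linking theorem for finitary and for cofinitary matroids, and conjectured it for all matroids. Nash-Williams' intersection conjecture holds for countable finitary matroids by a theorem of Jo\'o \cite{Joo}, and its extension to all matroids was recently disproved \cite{OAI}. That counterexample is built from infinite uniform matroids by transfinite recursion, and is not tame.

\begin{thm}\label{conjectures}
The linking conjecture fails for a countable planar matroid. Matroid intersection fails for a pair of countable planar matroids.
\end{thm}

Nash-Williams' original conjecture, for finitary matroids, is not affected.

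Section \ref{prelim} collects what we need from earlier work. In Section \ref{bondtop} we study the topology that the bonds define on the vertices of a representing space. We prove Theorem \ref{metric} in Section \ref{secmetric} and Theorem \ref{ends} in Section \ref{secends}. The example is constructed in Section \ref{secexample}. In Section \ref{seclink} we deduce Theorem \ref{conjectures} and state an open question.

\section{Preliminaries}\label{prelim}

Matroids are as in \cite{axioms}, and graphs may have loops and parallel edges. We write $E$ for the ground set of a matroid $M$, and also call cocircuits \emph{bonds}. Given a base $s$, the fundamental circuit of $e\notin s$ is $o_e$ and the fundamental cocircuit of $f\in s$ is $b_f$. Thus $f\in o_e$ if and only if $e\in b_f$.

The \emph{connectivity} $\kappa(A)$ of $A\se E$ is the least number of elements, possibly $\infty$, whose removal makes the union of a base of $A$ and a base of $E\sm A$ independent. For disjoint $X,Y\se E$ let $\kappa(X,Y)$ be the minimum of $\kappa(A)$ over $X\se A\se E\sm Y$. By \cite{BW}, $\kappa(A)$ does not depend on the bases and is submodular, and $\kappa(X,Y)$ does not increase on passing to a minor. In particular, changing finitely many elements of $A$ does not affect whether $\kappa(A)$ is finite. Since circuits and cocircuits of a minor extend to ones of $M$, minors of strongly tame matroids are strongly tame.

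\subsection{Graph-like spaces}

We follow \cite{BCC}. A \emph{graph-like space} $G$ consists of vertices and edges. Each edge is a continuous image of $[0,1]$ that starts and ends at vertices, and its interior is an open subset of $G$ homeomorphic to $(0,1)$. If two disjoint open sets partition the vertices, the edges with an endvertex in each form a \emph{topological cut}. Any two vertices are required to be separated by such a pair of open sets.

We say \emph{arc} and \emph{circle} for the pseudo-arcs and pseudo-circles of \cite[Section 4]{BCC}, from where the following facts are taken. Arcs and circles are compact. An arc is a single vertex or else is the closure of its edges. It is linearly ordered, and each nonempty closed subset has a first and a last point. Nontrivial arcs and circles with countably many edges are homeomorphic to $[0,1]$ and $S^1$, and any copy of $[0,1]$ joining two vertices is an arc. The union of an $x$--$y$ arc and a $y$--$z$ arc includes an $x$--$z$ arc. A topological cut contains only finitely many edges of any arc or circle, and never exactly one edge of a circle.

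We write $V(R)$ and $E(R)$ for the vertex set and edge set of an arc or circle $R$. An \emph{arc in} an edge set $P$ is an arc $R$ with $E(R)\se P$. For an edge set $X$, the set of endvertices of its edges is $V(X)$.

\begin{lem}\label{cross}
If the vertex set of an arc is partitioned into at least two nonempty relatively open classes, then some edge of the arc joins different classes.
\end{lem}

\begin{proof}
The classes are also closed. Let $w$ be the first vertex outside the class of the initial vertex, and let $u$ be the last vertex of that class before $w$. No vertex lies between $u$ and $w$, so they are joined by an edge.
\end{proof}

The space $G\sm Q$ is obtained by removing the interiors of the edges in $Q$. To form $G/P$, identify any two vertices that are not separated by a topological cut disjoint from $P$, collapse each edge of $P$ to the class of its endvertices, and take the quotient topology. The \emph{minors} of $G$ are the spaces $(G\sm Q)/P$.

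The space $G$ \emph{induces} $M$ if the circuits of $M$ are the edge sets of circles and its bonds are the minimal nonempty topological cuts. In that case every nonempty topological cut includes a bond, and there is at most one arc between two given vertices in any independent set.

\begin{lem}[{\cite[Lemmas 2.7 and 5.1]{BCC}}]\label{recognise}
Let $G$ be a graph-like space and $M$ a matroid on $E(G)$. If every circuit of $M$ is the edge set of a circle and every bond of $M$ is a topological cut, then $G$ induces $M$. If $G$ induces $M$, then $(G\sm Q)/P$ induces $(M\sm Q)/P$.
\end{lem}

We call $G$ a \emph{model} of $M$ if it induces $M$ and, for every base $s$, any two vertices $x$ and $y$ are joined by an arc in $s$. This arc is denoted by $xsy$. By uniqueness, two arcs in $s$ meet in an arc or not at all.

\begin{thm}[{\cite[Theorems 6.1, 7.1 and 8.1, Corollary 5.11]{BCC}}]\label{bcc}
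A matroid is graphic if and only if some graph-like space induces it. A connected graphic matroid with at least two elements has a model in which any two vertices lie on a common circle. The circuits of a $3$-connected graphic matroid are countable.
\end{thm}

\subsection{Graphs with ends}

Let $H$ be a graph and $\Psi$ a set of its ends. For $\omega\in\Psi$ and finite $S\se V(H)$, let $C(S,\omega)$ be the component of $H-S$ containing a ray of $\omega$. The space $|H|_\Psi$ consists of $H$, with the metric topology in which edges have length $1$, together with $\Psi$. A basic neighbourhood of $\omega$ consists of some $C(S,\omega)$, the interiors of the edges incident with it, and the ends in $\Psi$ with a ray in it.

This space may fail the separation requirement for graph-like spaces. Topological cuts and minors are nevertheless defined as above, and any contraction restores that requirement. A \emph{$\Psi$-matroid} in the sense of \cite[Section 3]{BCdet} is induced by $|H|_\Psi/\emptyset$ for some $H$ and $\Psi$.

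\section{The bond topology}\label{bondtop}

Throughout this section, $G$ is a model of a matroid $M$, with vertex set $V$. The two vertex classes of a bond $b$ are its \emph{sides}. By Lemma \ref{cross}, an arc changes sides exactly at its edges in $b$, so the sides are determined by $b$.

\begin{lem}\label{basic}
Let $x,y\in V$.
\begin{enumerate}
\item An edge $f$ of a base $s$ lies on $xsy$ if and only if $b_f$ separates $x$ from $y$.
\item For every bond $b$ there is a base $s$ such that, whenever $x$ and $y$ lie on the same side of $b$, so do all vertices of $xsy$.
\item For every $P\se E$, either there is an $x$--$y$ arc in $P$ or some bond disjoint from $P$ separates $x$ from $y$.
\end{enumerate}
\end{lem}

\begin{proof}
Statement 1 holds because $b_f\cap s=\{f\}$. It implies 2, since every bond is a fundamental cocircuit of some base. For 3, extend a base of $P$ to a base $s$ of $M$. If $xsy$ has an edge $f\notin P$, then $b_f$ is disjoint from $P$ and separates $x$ from $y$.
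\end{proof}

The sides of the bonds generate the \emph{bond topology} on $V$. It is Hausdorff by Lemma \ref{basic}. It is coarser than the topology inherited from $G$, so the two agree on the compact vertex set of any arc or circle. Until the end of Section \ref{secends}, subsets of $V$ carry the bond topology.

For a side $W$ of a bond and $P\se E$, let $W^P$ be the set of vertices joined to $W$ by an arc in $P$.

\begin{lem}\label{closed}
The set $W^P$ is closed.
\end{lem}

\begin{proof}
Let $x\notin W^P$ and $w\in W$. Let $P'$ consist of $P$ and all edges with both endvertices in $W$. There is no $x$--$w$ arc in $P'$, since its segment up to the first vertex in $W$ would be an arc in $P$. So some bond disjoint from $P'$ separates $x$ from $w$. By Lemma \ref{basic}(2), each vertex of $W^P$ is joined to $w$ by an arc in $P'$, and hence lies on the same side of this bond as $w$.
\end{proof}

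Call $N\se V$ \emph{discrete} if every $x\in V$ has a neighbourhood disjoint from $N-x$. Discrete sets meet arcs and circles finitely, and finite unions of discrete sets are discrete. The next three lemmas are variants of results in \cite[Sections 5 and 7]{BCC}. We derive them all from Lemma \ref{closed}.

\begin{lem}\label{bonddiscrete}
For every bond $b$, the set $V(b)$ is discrete.
\end{lem}

\begin{proof}
Given $x$, let $W$ be the side of $b$ not containing $x$, and let $P$ be the set of edges of $b$ not incident with $x$. Arcs in $P$ have finitely many edges, so no nontrivial one starts at $x$. Thus $x\notin W^P$, whereas $V(b)-x\se W^P$.
\end{proof}

\begin{lem}\label{local}
Let $s$ be a base and $U$ a neighbourhood of $x\in V$. Then the set $K$ of all $y$ with $V(xsy)\se U$ is a neighbourhood of $x$.
\end{lem}

\begin{proof}
It is enough to treat the case that $U$ is a side of a bond $b$. Let $W$ be the other side. Obtain $P$ from $s$ by removing the edges of $b$ that have an endvertex in $K$. The first edge of $b$ on any arc in $s$ from $x$ to $W$ has been removed, so $x\notin W^P$. If $y\in U\sm K$, then the first edge of $b$ on $ysx$ has no endvertex in $K$, so $y\in W^P$. Hence $x\in V\sm W^P\se K$.
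\end{proof}

\begin{lem}\label{disjoint}
Let $(Q_i)$ be a family of disjoint arcs in a base $s$, all meeting a discrete set $N$. Then every vertex has a neighbourhood that meets at most one $Q_i$. In particular, every arc meets only finitely many $Q_i$.
\end{lem}

\begin{proof}
Fix a vertex $x$, and discard the arc containing $x$ if there is one. We seek a neighbourhood of $x$ missing all the others. The set $N-x$ is covered by finitely many sides of bonds, none containing $x$. So we may assume that all the $Q_i$ meet one such side $W$. Let $P=\bigcup_i E(Q_i)$. As $W^P$ includes every $V(Q_i)$, it suffices to show that $x\notin W^P$.

Suppose that $R$ is an arc in $P$ from $x$ to $W$, with only its last vertex in $W$. Since $R$ is the closure of its edges and $x$ lies on no $Q_i$, infinitely many $Q_i$ meet $R$. Each of these includes an arc $Q_i'$ to $W$ that meets $R$ only in its first vertex $r_i$. The $r_i$ accumulate at a vertex $y$ of $R$, and $y\notin W$. Discarding one arc, we may assume that $y\neq r_i$ for all $i$.

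Let $P'=\bigcup_i E(Q_i')$. All $r_i$ lie in the closed set $W^{P'}$, and hence so does $y$. So there is an arc in $P'$ from $y$ to a vertex $z$ of some $Q_i'$. But $ysz$ begins with the nontrivial segment of $R$ from $y$ to $r_i$, and no edge of $R$ is in $P'$. This is a contradiction.
\end{proof}

\section{Metrizable representations}\label{secmetric}

The aim of this section is to prove Theorem \ref{metric}. We first define the spaces $H_\Psi$. We then show that a model can be cut apart in countably many steps, each of which cuts every circle only finitely often. The pieces that occur form the required tree.

\subsection{Tree-partitions}

A \emph{tree-partition} of a graph $H$ over a rooted tree $T$ is a partition of $V(H)$ into possibly empty parts, indexed by the nodes of $T$, such that each edge lies within a part or joins the parts of adjacent nodes. Rays of $T$ always start at the root.

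Let $\Psi$ be a set of rays of $T$. For a node $t$, let $O_t$ consist of the vertices in the parts of the nodes $t'\geq t$, the interiors of the edges incident with these vertices, and the rays in $\Psi$ through $t$. The space $H_\Psi$ consists of $H$, again with its metric topology, together with $\Psi$. The basic neighbourhoods of $\omega\in\Psi$ are the sets $O_t$ with $t$ on $\omega$.

\begin{lem}\label{metrizable}
$H_\Psi$ is a metrizable graph-like space with vertex set $V(H)\cup\Psi$.
\end{lem}

\begin{proof}
Removing the midpoints of the edges at a vertex of $H$, or of the edges between the parts of a node and its parent, splits the space into two open sets. Any two vertices are separated in one of these ways.

For the metric we use edge lengths, as in \cite{Geo}. In the disjoint union of $H$ and $T$, join each node to all vertices of its part, and give these vertices the height of that node. Give each edge the length $2^{-n}$, where $n$ is the lesser height of its endvertices. Each $\omega\in\Psi$ is a Cauchy sequence of nodes, so $H_\Psi$ is a subset of the completion. The points of $H$ get the correct neighbourhoods, since at most two lengths occur at each vertex. So does $\omega$: if $t$ is its node of height $n$, then $O_t$ lies between the open balls of radii $2^{-n}$ and $2^{3-n}$ about $\omega$ in $H_\Psi$.
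\end{proof}

\subsection{Filtrations}

Let $M$ be a connected graphic matroid with at least two elements and with countable circuits. Fix a model $G$ as in Theorem \ref{bcc}, with vertex set $V$.

For $Z\se V$, a \emph{component of $G-Z$} is a class of $V\sm Z$ under the relation of being joined by an arc that avoids $Z$. The \emph{boundary} $\partial K$ of a component $K$ is the set of vertices $v\notin K$ at which there starts a nontrivial arc with all its other vertices in $K$. Thus $\partial K\se Z$.

\begin{dfn}
A \emph{filtration} is a sequence $\emptyset=Z_0\subsetneq Z_1\se Z_2\se\dots$ of subsets of $V$ with the following properties.
\begin{itemize}
\item[(F1)] Each $Z_n$ meets each circle finitely.
\item[(F2)] Each endvertex of an edge lies in some $Z_n$.
\item[(F3)] Let $K_0\supseteq K_1\supseteq\dots$, where $K_n$ is a component of $G-Z_n$. If some circle meets every $K_n$, then there is no bond $b$ such that $V(b)$ meets every $K_n$.
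\end{itemize}
\end{dfn}

To construct a filtration, fix a base $s$ and a vertex $r$. Each arc $xsy$ has only countably many edges. Indeed, for each of its edges $f$ the bond $b_f$ meets a fixed circle through $x$ and $y$, and each of the countably many edges of that circle lies in only countably many fundamental cocircuits.

For $f\in s$, let $f^+$ be the endvertex of $f$ for which $f$ is the last edge of $rsf^+$. Distinct edges $f$ give distinct vertices $f^+$. For $Y\se s$ let $Y^+=\{f^+\mid f\in Y\}$. A set is \emph{$\sigma$-discrete} if it is a countable union of discrete sets.

\begin{lem}\label{down}
Let $N$ be discrete, and let $X\se\bigcup_{v\in N}V(rsv)$ meet each of these arcs in a countable set. Then $X$ is $\sigma$-discrete.
\end{lem}

\begin{proof}
Well-order $N$, and let $A_v=V(rsv)\sm\bigcup_{u<v}V(rsu)$. These sets are disjoint, and $A_v$ is a final segment of $V(rsv)$. Write $X$ as a countable union of sets $X_k$, each with at most one vertex in each $A_v$. For fixed $k$, the arcs $xsv$ with $v\in N$ and $x\in X_k\cap A_v$ are disjoint and meet $N$. By Lemma \ref{disjoint}, $X_k$ is discrete.
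\end{proof}

\begin{lem}\label{across}
If $Y\se s$ and $Y^+$ is discrete, then $\bigcup_{f\in Y}V(b_f)$ is discrete.
\end{lem}

\begin{proof}
Let $x\in V$. At most one $f\in Y$ has $f^+=x$, so $x$ has a neighbourhood that does not contain both endvertices of any edge of $Y$. By Lemma \ref{local}, there are sides $U_1,\dots,U_k\ni x$ of bonds $d_1,\dots,d_k$ such that $xsy$ has no edge in $Y$ for any $y\in U=\bigcap_jU_j$. So $U$ lies on one side of $b_f$ for every $f\in Y$. An edge of such a $b_f$ with one endvertex in $U$ therefore has the other outside $U$, and belongs to some $d_j$. Thus $U\cap\bigcup_{f\in Y}V(b_f)\se\bigcup_jV(d_j)$, and we apply Lemma \ref{bonddiscrete}.
\end{proof}

A \emph{branch vertex} is a vertex at which there start three nontrivial arcs in $s$ that are otherwise disjoint.

\begin{lem}\label{exhaust}
There are discrete sets $\emptyset=Z_0\subsetneq Z_1\se Z_2\se\dots$ such that each $V(b_f)$ with $f\in s$ is included in some $Z_n$, and each branch vertex lies in some $Z_n$.
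\end{lem}

\begin{proof}
Call $X\se E$ \emph{small} if $V(X)$ is $\sigma$-discrete. Let $X$ be small. Then $\bigcup_{f\in X\cap s}b_f$ is small by Lemma \ref{across}. Let $Y$ be the set of edges on the arcs $rsv$ with $v\in V(X)$. By Lemma \ref{down}, $Y^+$ is $\sigma$-discrete, so $Y$ is small by Lemma \ref{across}. Also $o_e\se Y+e$ for all $e\in X\sm s$. So the union of the fundamental circuits and cocircuits of the elements of $X$ is small.

As $M$ is connected, iterating this operation from a single edge reaches each edge in finitely many steps \cite[Lemma 2.8]{BCC}. Hence $E$ is small. By Lemma \ref{across}, there are countably many discrete sets such that each $V(b_f)$ is included in one of them.

It remains to show that the branch vertices form a $\sigma$-discrete set. For discrete $N$, let $B(N)$ be the set of vertices $z$ such that $rsu\cap rsu'=rsz$ for some $u,u'\in N$. Of the three arcs at a branch vertex $z$, two meet $rsz$ only in $z$, and each contains an edge. So if $V(E)$ is the increasing union of discrete sets $N_k$, then every branch vertex is in some $B(N_k)$.

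Let $v\in N$. For each $z\in B(N)$ on $rsv$, one of $zsu$ and $zsu'$ meets $rsv$ only in $z$. For different $z$ these arcs are disjoint, so by Lemma \ref{disjoint} there are only finitely many such $z$. By Lemma \ref{down}, $B(N)$ is $\sigma$-discrete.
\end{proof}

\begin{prop}\label{filtration}
The sets $Z_n$ from Lemma \ref{exhaust} form a filtration.
\end{prop}

\begin{proof}
Discreteness gives (F1). Every edge lies in some $b_f$, which gives (F2). Suppose that $(K_n)$, a circle $C$ and a bond $b$ violate (F3). By compactness, some vertex $x$ lies in the closure of every $K_n\cap C$. Once $V(b_f)\se Z_n$, the component $K_n$ lies on one side of $b_f$. Since sides are closed,
\begin{equation}\label{shrink}
\text{for each $f\in s$, almost all $K_n$ lie on the same side of $b_f$ as $x$.}
\end{equation}

Suppose first that $x$ is not a branch vertex. Choose $u_n\in V(b)\cap K_n$. By (F2) we have $u_n\neq x$ for large $n$, and we ignore the other $n$. As $x$ is not a branch vertex, one of the arcs $xsu_n$, say $R$, meets infinitely many of the others in a nontrivial arc $xsr_n$. By \eqref{shrink}, each edge lies on only finitely many $xsu_n$, so the $r_n$ take infinitely many values. For distinct values of $r_n$ the arcs $r_nsu_n$ are disjoint. They all meet both $R$ and the discrete set $V(b)$, contradicting Lemma \ref{disjoint}.

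Now suppose that $x$ is a branch vertex, so that $x\notin K_n$ for large $n$. Let $U\ni x$ and $W$ be the sides of $b$. As $C$ is homeomorphic to $S^1$, there are $a_n\in K_n\cap C$ converging to $x$. We consider only those $n$ with $x\notin K_n$ and $a_n\in U$. Let $Q_n$ be an arc with vertices in $K_n$ that starts at $a_n$ and meets $V(b)$ just in its last vertex $u_n$. Then $V(Q_n)\se U$. Let $e_n$ be an edge of $b$ at $u_n$.

Each vertex of $Q_n$ is separated from $x$ by some $b_f$. By compactness, some finite intersection $U_n\ni x$ of sides of fundamental cocircuits misses $Q_n$. By \eqref{shrink}, $U_n$ includes $V(Q_m)$ for almost all $m$. Pass to a subsequence in which this holds for all $m>n$, and replace each $U_n$ by its intersection with the earlier ones. Now $U_n$ includes $V(Q_m)$ if $m>n$ and misses it if $m\leq n$.

Let $P=\bigcup_n(E(Q_n)+e_n)$. Each $a_n$ is in $W^P$, so $x\in W^P$ by Lemma \ref{closed}. Take an arc in $P$ from $x$ to $W$, and let $e_n$ be its first edge in $b$. Before $e_n$, it runs from $x\in U_n$ to $u_n\notin U_n$ using only edges of the $Q_m$. None of these edges leaves $U_n$, which contradicts Lemma \ref{cross}.
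\end{proof}

\subsection{From filtrations to tree-partitions}

Let $(Z_n)$ be any filtration, and let $Z=\bigcup_nZ_n$. The nodes of $T$ are the pairs $(n,K)$ with $K$ a component of $G-Z_n$. The root is $(0,V)$, and the children of $(n,K)$ are the nodes $(n+1,K')$ with $K'\se K$. We write rays of $T$ as sequences $(K_n)$. Let $\Psi$ be the set of rays for which some circle meets every $K_n$.

For $t=(n,K)$ let $V_t=\partial K\cup(K\cap Z_{n+1})$. If $(n+1,K')$ is a child of $t$, then $\partial K'\se V_t$: a vertex of $\partial K'$ is in $\partial K$ if it is in $Z_n$, and in $K$ otherwise. Hence $V_{t'}\se K\cup\partial K$ for all $t'\geq t$. For $v\in Z$, let $t(v)$ be the unique node $(n,K)$ with $v\in K\cap Z_{n+1}$.

The graph $H$ has the part $V_t\times\{t\}$ at each node $t$. Its edge set is the disjoint union of $E$ and a set $F$, as follows.
\begin{itemize}
\item For each child $t'=(n+1,K')$ of a node $t$ and each $v\in\partial K'$, an edge of $F$ joins $(v,t)$ to $(v,t')$.
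\item Let $e\in E$ have endvertices $u$ and $v$, where $t(u)$ is at least as high as $t(v)$. Then $u,v\in V_{t(u)}$, and in $H$ the edge $e$ joins $(u,t(u))$ to $(v,t(u))$.
\end{itemize}
Every copy $(v,t)$ of $v$ other than $(v,t(v))$ sends exactly one edge of $F$ towards the root. So $F$ is a forest, with one component on the copies of each $v\in Z$.

\begin{prop}\label{build}
$H_\Psi/F$ induces $M$.
\end{prop}

\begin{proof}
Let $\omega=(K_n)\in\Psi$, and let $C$ be a circle meeting every $K_n$. Some vertex $x$ lies in the closure of every $K_n\cap C$. By (F1), a segment of $C$ joins $x$ to $K_n$ and avoids $Z_n-x$, so
\begin{equation}\label{attached}
x\in K_n\cup\partial K_n\quad\text{for all }n.
\end{equation}
For any bond $b$, by (F3) some $K_n$ misses $V(b)$, and then $K_n\cup\partial K_n$ lies on one side of $b$. As bonds separate vertices, $x$ is the only vertex in the closure of every $K_n$. Put $\rho(\omega)=x$ and $\rho(v,t)=v$. The map $\rho\colon V(H)\cup\Psi\to V$ is onto, because a vertex outside $Z$ is the image of the ray of components containing it.

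\smallskip\noindent\emph{Bonds.}
Let $b$ be a bond with sides $U$ and $W$. Let $U'\se H_\Psi$ consist of $\rho^{-1}(U)$, the interiors of the edges with both endvertices there, and the open halves of the edges of $b$ that start there. Define $W'$ likewise. If $\omega\in\Psi\cap U'$, then there is a node $t=(n,K)$ on $\omega$ with $K\cup\partial K\se U$, and so $O_t\se U'$. Thus $U'$ and $W'$ are disjoint open sets. They define the topological cut $b$, which avoids $F$, and they descend to open sets of $H_\Psi/F$. So $b$ is a topological cut of $H_\Psi/F$.

\smallskip\noindent\emph{Vertices.}
These cuts show that vertices with different images under $\rho$ are not identified in $H_\Psi/F$. Conversely, all copies of $x\in Z$ are identified, being connected by $F$. If $\rho(\omega)=x\in Z$, then by \eqref{attached} some copies of $x$ converge to $\omega$, so $\omega$ is identified with them. If $x\notin Z$, then by \eqref{attached} it has just one preimage. So we may regard $H_\Psi/F$ as having the same vertices and edges as $G$, though perhaps a different topology.

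\smallskip\noindent\emph{Circles.}
By Lemma \ref{recognise}, it remains to show that the inclusion of each circle $C$ of $G$ in $H_\Psi/F$ is continuous. This is clear on each edge. So consider a vertex $x$ of $C$, and a direction from $x$ in which $C$ does not begin with an edge. By (F1), for each $n$ there is a nontrivial segment $R_n$ of $C$ leaving $x$ in this direction such that $V(R_n)-x$ lies in one component $K_n$ of $G-Z_n$. Then $\omega=(K_n)$ is in $\Psi$ and $\rho(\omega)=x$.

Any open set of $H_\Psi/F$ containing $x$ includes the image of $O_t$ for some $t=(n,K_n)$. Every vertex of $K_n$ has a preimage in $O_t$, and every edge with both endvertices in $K_n$ has its interior in $O_t$. So the open set includes $R_n$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{metric}]
Propositions \ref{filtration} and \ref{build} show that 1 implies 3 for connected matroids with at least two elements. For one element this is trivial. Every matroid is the direct sum of its components \cite{BW}, so in general we take the disjoint union of the graphs and join the roots of the trees to a new root with an empty part. By Lemma \ref{metrizable}, 3 implies 2.

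Finally let $M$ be induced by $G'/F$, where $G'$ is a metric graph-like space. By Theorem \ref{bcc}, $M$ is graphic. Let $D_n$ be the set of midpoints of those edges $e\notin F$ for which the ball of radius $1/n$ about the midpoint lies in the interior of $e$. Every subset of $D_n$ is closed in $G'$, and hence in $G'/F$. So a circle of $G'/F$, being compact, meets $D_n$ finitely. Since every edge of $M$ has its midpoint in some $D_n$, all circuits are countable.
\end{proof}

\section{Representations by graphs with ends}\label{secends}

The rays of $T$ will be ends of a graph if all the boundaries $\partial K$ are finite. In this section we show that strong tameness allows us to arrange this, and that it is also necessary.

\subsection{Disjoint arcs}

In this subsection, $G$ is any model of a matroid $M$ and $s$ is a fixed base. A vertex set \emph{separates} $X$ from $Y$ if it meets every arc from $X$ to $Y$, including the trivial ones.

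An arc is \emph{elementary} if all but finitely many of its edges lie in $s$. A finite union of elementary arcs is a finite graph $\Gamma$ whose edges are arcs of $G$. The cycle matroid of any such finite graph in $G$ is a minor of $M$: delete the edges outside it, and contract all but one edge of each of its arcs.

We need a version of Menger's theorem. For graph-like continua, compare \cite{TV}.

\begin{lem}\label{menger}
\begin{enumerate}
\item If two vertices are joined by an arc avoiding a finite vertex set $S$, then they are joined by an elementary arc avoiding $S$.
\item If there are no $k+1$ disjoint elementary arcs from $X$ to $Y$, then some set of at most $k$ vertices separates $X$ from $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
Being joined by an elementary arc avoiding $S$ is an equivalence relation on $V\sm S$. Its classes are open by Lemma \ref{local}, and no edge joins two of them. So 1 follows from Lemma \ref{cross}.

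For 2, let $P_1,\dots,P_l$ be a largest family of disjoint elementary arcs from $X$ to $Y$. Given finitely many further such arcs, apply Menger's theorem to the finite graph they form with the $P_i$. This gives a tuple in $\prod_iV(P_i)$ that meets them all. The tuples meeting a given arc form a closed subset of this compact space. So one tuple meets all elementary arcs from $X$ to $Y$, and by 1 it separates $X$ from $Y$.
\end{proof}

\begin{lem}\label{ladder}
Let $R$ and $R'$ be edge-disjoint arcs. Suppose that there are $k$ disjoint arcs that together cover $R\cap R'$, each meeting $R$ just in its first vertex and $R'$ just in its last. Then $\kappa(E(R),E(R'))\geq k-1$.
\end{lem}

\begin{proof}
Contracting the $k$ arcs, we find as a minor a graph on $k$ vertices that consists of two spanning paths, one with edges from $R$ and one with edges from $R'$. In its cycle matroid each path has connectivity $k-1$.
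\end{proof}

\begin{lem}\label{fan}
If $M$ is strongly tame, then for every circle $C$ and every bond $b$ some finite set separates $V(C)$ from $V(b)$.
\end{lem}

\begin{proof}
Suppose not, and let $o=E(C)$. By Lemma \ref{menger}, there are arbitrarily many disjoint arcs from $V(C)$ to $V(b)$. We may assume that they meet these sets only in their first and last vertices respectively, and that they avoid the finite set $V(o\cap b)$. Removing the edges of $o\cap b$, or any one edge if there are none, splits $C$ into finitely many arcs. So for each $k$ we find $k$ of our arcs, $Q_1,\dots,Q_k$, that start on the same piece $R$.

The arcs $R$ and $Q_i$ lie on one side of $b$. Choose an edge $e_i\in b\sm o$ at the last vertex of $Q_i$. By Lemma \ref{basic}(2), the other endvertices of the $e_i$ are connected by a finite tree of arcs on the other side. Contracting this tree and the $Q_i$, we find as a minor a fan with spokes $e_1,\dots,e_k$ and with $k-1$ rim edges from $o$. Its rim has connectivity $k-1$. Hence $\kappa(o,b\sm o)=\infty$, contradicting strong tameness.
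\end{proof}

\subsection{Making the boundaries finite}

Call $N\se V$ \emph{remote} if for every circle $C$ some finite set separates $V(C)$ from $N$. Remote sets meet circles finitely, and finite unions of remote sets are remote.

\begin{lem}\label{remote}
If $M$ is strongly tame, then every discrete set $N$ is remote.
\end{lem}

\begin{proof}
Cover $V(C)$ by finitely many basic open sets, each containing at most one vertex of $N$. Let $U$ be their union, and let $d_1,\dots,d_k$ be the bonds that define them. An arc from $C$ to $N\sm U$ has an edge in some $d_j$. So $N\cap U$, together with the sets given by Lemma \ref{fan} for the $d_j$, separates $V(C)$ from $N$.
\end{proof}

We use the following form of Marx's bound on the number of important separators. The required set is the union of the important $p$--$Y$ separators of size at most $k$.

\begin{lem}[\cite{Marx}]\label{marx}
For each $k$ there is a number $m(k)$ with the following property. Let $p$ be a vertex and $Y$ a set of vertices of a finite graph $\Gamma$. Let $X$ be the union of all those components of graphs $\Gamma-S$ with $|S|\leq k$ that contain $p$ and avoid $Y$. Then some set of at most $m(k)$ vertices meets all $X$--$Y$ paths.
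\end{lem}

The next lemma is an analogue of the envelopes of vertex sets in infinite graphs \cite{KP}; see also \cite{Car}. As arcs can be infinite, we argue with separators rather than with combs.

\begin{lem}\label{envelope}
Every remote set $N$ is included in a remote set $N^*$ such that each component of $G-N^*$ has finite boundary.
\end{lem}

\begin{proof}
Call a vertex set \emph{bounded} if it is a union of components of $G-S$ for some finite $S$. If $L$ and $L'$ are bounded, as witnessed by $S$ and $S'$, then so is $L\cup L'$, as witnessed by $S''=(S\cup S')\sm(L\cup L')$. Indeed, an arc that starts in $L\cup L'$ and avoids $S''$ is divided by $S\cup S'$ into finitely many segments, and by induction each of them has all its vertices in $L\cup L'$.

A \emph{region} is a component of some $G-S$, with $S$ finite, that is disjoint from $N$. Every arc leaving a region $L$ meets the finite set $\partial L$. Call a vertex set \emph{linked} if any two of its vertices are joined by an arc with all its vertices in that set. By the previous paragraph:
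\begin{equation}\label{merge}
\parbox{0.85\textwidth}{A nonempty linked set that is covered by finitely many bounded sets disjoint from $N$ lies in a region.}
\end{equation}
In particular, two regions $L$ and $L'$ lie in a common region if $L'$ meets $L\cup\partial L$. So lying in a common region is an equivalence relation on the union of all regions.

Let $X$ be a class of this relation, and fix $p\in X$. Let $X_k$ be the union of the regions $L\ni p$ with $|\partial L|\leq k$. We claim that $X_k$ lies in a region.

Consider finitely many disjoint elementary arcs $Q_i$ from $x_i\in X_k$ to $y_i\in N$. Choose a region $L^i$ containing $p$ and $x_i$ with $|\partial L^i|\leq k$, and an elementary $p$--$x_i$ arc avoiding $\partial L^i$. These arcs and the $Q_i$ form a finite graph $\Gamma$, in which we count the points of the sets $\partial L^i$ as vertices. The component of $p$ in $\Gamma-\partial L^i$ contains $x_i$ and no $y_j$. By Lemma \ref{marx}, there are at most $m(k)$ arcs $Q_i$. So by Lemma \ref{menger} some finite set $S$ separates $X_k$ from $N$. The components of $G-S$ that meet $X_k$ form a bounded set disjoint from $N$, and finitely many regions cover $X_k\cap S$. As $X_k$ is linked, the claim follows from \eqref{merge}.

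Hence there are regions $L_0\se L_1\se\dots$ containing $p$ with $X_k\se L_k$. Every region in $X$ lies in some $L_k$, and no $\partial L_k$ meets a class other than $X$. Choose such a sequence for every class. Let $N^*$ consist of all the boundaries $\partial L_k$, for all classes, and of all vertices that lie in no region. Then $N\se N^*$. Since $N^*\cap L_k\se\bigcup_{j<k}\partial L_j$, each region contains only finitely many vertices of $N^*$.

A component $K$ of $G-N^*$ meets some $L_k$, and is included in it as $\partial L_k\se N^*$. So $\partial K$ lies in the finite set $\partial L_k\cup(N^*\cap L_k)$.

Finally, let $C$ be a circle, and let a finite set $S$ separate $V(C)$ from $N$. Only finitely many components of $G-S$ meet $C$, and these are regions. Adding to $S$ the vertices of $N^*$ in these regions gives a finite set separating $V(C)$ from $N^*$.
\end{proof}

\begin{proof}[Proof of the `if' direction of Theorem \ref{ends}]
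Taking disjoint unions as before, we may assume that $M$ is connected and has at least two elements. Let $(Z_n)$ be the filtration from Proposition \ref{filtration}. Using Lemmas \ref{remote} and \ref{envelope}, put $Z_0'=\emptyset$ and $Z_{n+1}'=(Z_n'\cup Z_{n+1})^*$. These sets satisfy (F1) because they are remote. They satisfy (F2) and (F3) because $Z_n\se Z_n'$. For $n\geq1$, each component of $G-Z_n'$ has finite boundary. This boundary is nonempty, since some circle meets both the component and $Z_1'$.

Apply Proposition \ref{build} to $(Z_n')$. The number of edges of $H$ between the parts of any two adjacent nodes is finite and positive. Obtain $H^+$ from $H$ by adding a set $Q$ of edges that makes every part complete. For each node $t$ other than the root, the parts of the nodes $t'\geq t$ now form a component of $H^+-S_t$, for a finite subset $S_t$ of the part of the parent of $t$. Along a ray of $T$, these components eventually avoid any given finite set. So each ray determines an end of $H^+$, and these components give a basis of its neighbourhoods. Thus $|H^+|_\Psi\sm Q=H_\Psi$, and $(|H^+|_\Psi\sm Q)/F$ induces $M$.
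\end{proof}

\subsection{Necessity of strong tameness}

The following lemma completes the proof of Theorem \ref{ends}.

\begin{lem}\label{necessary}
Let $H$ be any graph and $\Psi$ any set of its ends. If $(|H|_\Psi\sm Q)/P$ induces a matroid $M$, then $M$ is strongly tame. In particular, all minors of $\Psi$-matroids are strongly tame.
\end{lem}

\begin{proof}
In this proof, endvertices are taken in $H$. For $U\se V(H)$, let $\delta(U)$ be the set of edges outside $Q$ with exactly one endvertex in $U$. Call $U$ \emph{admissible} if $\delta(U)$ avoids $P$ and, for each $\omega\in\Psi$, some $C(S,\omega)$ lies in $U$ or in its complement and is incident with no edge of $\delta(U)$. Symmetric differences of admissible sets are admissible.

The topological cuts of our space are the sets $\delta(U)$ with $U$ admissible. Indeed, a pair of open sets defining a cut gives an admissible set, since each end has a basic neighbourhood inside one of them. Conversely, an admissible set assigns a side to each end. We get the two open sets by adding to each side the edges within it and the adjacent open halves of the edges of $\delta(U)$.

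Let $o$ be a circuit and $b$ a bond of $M$. Each vertex of $H$ is incident with at most two edges of $o$. Suppose that $H$ contains infinitely many disjoint paths $P_i$ from $V(o)$ to $V(b)$. We may assume that their first vertices lie on distinct edges $e_i\in o$. Circles are compact, so the set of midpoints of the $e_i$ is not closed in the quotient, and hence not in $|H|_\Psi$. So it accumulates at some $\omega\in\Psi$. Choose $S$ such that $C(S,\omega)$ is incident with no edge of $b$. Infinitely many $e_i$ are incident with $C(S,\omega)$, and only finitely many of the $e_i$ and $P_i$ meet $S$. So some $P_i$ lies in $C(S,\omega)$, a contradiction.

Hence some finite set $S$ meets all paths from $V(o)$ to $V(b)$ in $H$. Let $L$ be the union of the components of $H-S$ that meet $V(o)$, and let $A$ be the set of elements of $M$ with an endvertex in $L$. Then $o\sm A$ is finite and $b\cap A=\emptyset$. Moreover, if $U$ is admissible and disjoint from $S$, then $U\cap L$ is admissible and $\delta(U\cap L)=\delta(U)\cap A$.

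Suppose that $\kappa(A)=\infty$. Let $s_A$ and $s_B$ be bases of $A$ and of its complement. Choose bases $s$ and $s'$ of $M$ with $s_A\se s$ and $s_B\se s'\se s_A\cup s_B$. Then $s_A\sm s'$ is infinite. For each of its elements $f$, write the fundamental cocircuit with respect to $s$ as $b_f=\delta(U_f)$. There are distinct $f$ and $g$ with $U_f\cap S=U_g\cap S$. Then $(b_f\triangle b_g)\cap A$ is a topological cut meeting $s_A$ exactly in $\{f,g\}$. So it is nonempty and disjoint from the base $s'$, which is impossible.
\end{proof}

Whether $|H|_\Psi$ itself induces a matroid is a question of determinacy. By \cite{BCdet}, a countable graph with a Borel set $\Psi$ of ends always has a $\Psi$-matroid. This gives the following.

\begin{cor}\label{analytic}
Let $M$ be a countable graphic matroid whose sets of circuits and of cocircuits are analytic subsets of $2^E$. Then $M$ is a minor of a $\Psi$-matroid if and only if it is strongly tame.
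\end{cor}

\begin{proof}
One direction is Lemma \ref{necessary}. For the other, we may again assume that $M$ is connected with at least two elements, and use the construction from the proof of Theorem \ref{ends}. Every vertex of $G$ lies on a circle. So by (F1), each component of $G-Z_n'$ contains an endvertex of an edge, and each vertex of $Z_n'$ is an endvertex of an edge or lies in the boundary of such a component. Hence $T$ and $H^+$ are countable.

By (F1), a ray $(K_n)$ is in $\Psi$ if and only if there is a circuit $o$ such that $V(o)$ meets every $K_n$. Define $\Phi$ in the same way using bonds. These sets of rays are analytic, and they are disjoint by (F3). By Lusin's separation theorem, some Borel set $\Psi'\supseteq\Psi$ is disjoint from $\Phi$.

As $\Psi'$ avoids $\Phi$, each bond of $M$ is a topological cut of $H_{\Psi'}/F$, as in the proof of Proposition \ref{build}. These cuts show that the natural continuous map $H_\Psi/F\to H_{\Psi'}/F$ is injective. So $H_{\Psi'}/F$ induces $M$ by Lemma \ref{recognise}. The rays of $T$ form a $G_\delta$ subspace of the end space of $H^+$, so $\Psi'$ is Borel there. Thus $|H^+|_{\Psi'}$ induces a matroid, and $M$ is a minor of it.
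\end{proof}

\section{A planar matroid that is not strongly tame}\label{secexample}

The \emph{upper intervals} are the intervals $[j2^{-n},(j+1)2^{-n}]\se[0,1]$ with $n\geq0$. The \emph{lower intervals} are the images of those with $n\geq1$ under the map $x\mapsto2^x-1$. This map takes rationals in $(0,1)$ to irrationals, so no point of $(0,1)$ is an endpoint of intervals of both kinds.

Identify $[0,1]$ with $[0,1]\times\{0\}\se\mathbb R^2$. Draw a semicircle above each upper interval and below each lower interval, with that interval as its diameter. Let $K$ be the union of $[0,1]$ and all these semicircles. For each $\varepsilon>0$, only finitely many semicircles have diameter greater than $\varepsilon$. So $K$ is a \emph{continuum}, that is, a compact connected metric space. With triadic lower intervals this would be Knaster's example of a hereditarily locally connected continuum that is not regular \cite[\S51]{Kur}.

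Let $D$ be the set of non-dyadic rationals in $[0,1]$, and let $G=K\sm D$, with the topology of the plane. Its edges are the semicircles and its vertex set is $V=[0,1]\sm D$. Any two vertices are separated by the vertical line through a point of $D$, so $G$ is a graph-like space.

\begin{lem}\label{nosep}
If $S\se V$ is finite, then any two vertices outside $S$ are joined by an arc of $G$ avoiding $S$.
\end{lem}

\begin{proof}
For vertices $u<v$, the maximal upper intervals in $[u,v]$ cover $(u,v)$ and accumulate at most at $u$ and $v$. Their semicircles, with $u$ and $v$, form a $u$--$v$ arc whose vertices lie in $[u,v]$.

Let $x<y$ be vertices outside $S$. Each $p\in S\cap(x,y)$ is interior to arbitrarily short intervals of at least one of the two kinds. Choose disjoint such intervals inside $(x,y)$, one for each $p$. Use their semicircles to pass the points $p$, and arcs as above in between.
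\end{proof}

\begin{lem}\label{noinf}
$G$ does not contain infinitely many disjoint arcs from $V\cap[0,\frac14]$ to $V\cap[\frac34,1]$.
\end{lem}

\begin{proof}
Suppose that it does. Each of these arcs includes a simple curve $J_i$ that crosses the strip $[\frac13,\frac23]\times\mathbb R$ and meets its boundary only in its two ends. Each $J_i$ divides the strip in two, and the $J_i$ are linearly ordered from bottom to top. We may assume that the sequence $J_1,J_2,\dots$ is monotone in this order.

Let $I\se(\frac13,\frac23)$ be a nontrivial interval. Each edge is used by at most one of the arcs, so almost all $J_i$ use only edges of diameter less than half the length of $I$. Such a curve passes over the midpoint of $I$, and so contains a vertex in $I$. Thus every such $I$ meets almost all $J_i$.

In particular, we may assume that $J_1$ contains a vertex $p\in(\frac13,\frac23)$. Choose $I$ around $p$ so that it misses $J_2$. Then $J_2$ separates $I$ from all $J_i$ with $i\geq3$, a contradiction.
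\end{proof}

To show that $G$ induces a matroid we use two known results. A \emph{continuum of convergence} in $K$ is a subcontinuum $L$ with more than one point that is the Hausdorff limit of subcontinua disjoint from $L$.

\begin{thm}[{\cite[Chapter V, \S2]{Why}, \cite[\S50]{Kur}}]\label{classical}
\begin{enumerate}
\item A continuum with no continuum of convergence is hereditarily locally connected. In such a continuum, the quasi-components of every subset are connected, and every connected subset is locally connected.
\item Every connected, locally connected and completely metrizable space is arcwise connected.
\end{enumerate}
\end{thm}

\begin{thm}[{\cite[Theorem 1.4]{BCdet}}]\label{minty}
Let $\mathcal C$ and $\mathcal D$ be sets of subsets of a countable set $E$ such that $|o\cap b|$ is finite and different from $1$ for all $o\in\mathcal C$ and $b\in\mathcal D$. Suppose that for all $e\in E$ and $P\se E-e$, either some $o\in\mathcal C$ satisfies $e\in o\se P+e$ or some $b\in\mathcal D$ satisfies $e\in b\se E\sm P$. Then the minimal nonempty elements of $\mathcal C$ and $\mathcal D$ are the circuits and cocircuits of a matroid.
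\end{thm}

\begin{lem}\label{hlc}
$K$ has no continuum of convergence.
\end{lem}

\begin{proof}
Suppose that continua $L_n$ disjoint from $L$ converge to $L$. Then $L$ has empty interior in $K$. So it contains no interior point of a semicircle, and is a subinterval of $[0,1]$, with length $\ell>0$ and midpoint $c$, say. For large $n$, the continuum $L_n$ contains a point $z_n$ on the vertical line through $c$, and $z_n\to c$. As $z_n\neq c$, for large $n$ this point lies on a semicircle of diameter less than $\ell/2$. Both ends of this semicircle are in $L$, so it includes $L_n$. This contradicts $L_n\to L$.
\end{proof}

\begin{prop}\label{ismodel}
$G$ is a model of a planar matroid $M$.
\end{prop}

\begin{proof}
We first show, for $P\se E(G)$ and vertices $x$ and $y$, that either there is an $x$--$y$ arc in $P$ or some topological cut disjoint from $P$ separates $x$ from $y$.

Let $X$ be the union of $V$ and the edges in $P$. Its complement in $K$ is the union of an open set and a countable set, so $X$ is a $G_\delta$ subset of $K$. The quasi-component of $x$ in $X$ is closed in $X$, and hence completely metrizable. By Lemma \ref{hlc} and Theorem \ref{classical} it is arcwise connected. So if it contains $y$, we have the desired arc. Otherwise, $X$ has a partition into two relatively open sets separating $x$ from $y$. As $G$ is a metric space, these extend to disjoint open subsets of $G$, which define the desired cut.

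Applying this to the endvertices of an edge $e$, we see that the edge sets of circles and the topological cuts satisfy the hypotheses of Theorem \ref{minty}. So $G$ induces a matroid $M$. A topological cut that separates two vertices is nonempty by Lemmas \ref{nosep} and \ref{cross}, so it meets every base. Taking $P$ to be a base, we see that $G$ is a model.

Any finite minor $M'$ of $M$ is obtained by contracting only edges of some base $s$ and deleting only edges outside $s$. The edges of $M'$ and the arcs in $s$ between their endvertices form a finite plane graph $\Gamma$. The edges of $s$ outside $\Gamma$ are coloops of the restriction of $M$ to $s\cup E(M')$. So $M'$ is a minor of the cycle matroid of $\Gamma$.
\end{proof}

\begin{lem}\label{threeconn}
$M$ is $3$-connected.
\end{lem}

\begin{proof}
$M$ is simple. Every edge lies in a triangle, as each interval is the union of two intervals of the next level. So there are no coloops, and it suffices to show that $\kappa(A)\geq2$ for every partition $(A,B)$ of $E$ with $|A|,|B|\geq2$.

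If no two edges of $A$ share an endvertex, then every edge of $A$ forms a triangle with two edges of $B$. So $B$ is spanning, and $\kappa(A)$ is the rank of $A$, which is at least $2$. The same applies with $A$ and $B$ exchanged.

Otherwise there are arcs $R$ in $A$ and $R'$ in $B$ with two edges each. By Lemma \ref{nosep}, no set of at most two vertices separates $V(R)$ from $V(R')$. So Lemma \ref{menger} gives three disjoint arcs between these two triples, and $\kappa(A)\geq2$ by Lemma \ref{ladder}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Let $R$ be the arc formed by $0$ and the upper semicircles on $[2^{-n-1},2^{-n}]$ for $n\geq2$. With the upper semicircle on $[0,\frac14]$ it forms a circle $C$. The edges whose intervals contain $\frac13$ form a topological cut $b$. By the proof of Lemma \ref{nosep}, any two vertices on the same side of it are joined by an arc avoiding $b$, so $b$ is a bond.

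Both $V(C)$ and $V(b)$ are infinite. By Lemma \ref{nosep}, no finite set separates them. So $M$ is not strongly tame by Lemma \ref{fan}, and is not a minor of a $\Psi$-matroid by Lemma \ref{necessary}.
\end{proof}

\section{Linking and intersection}\label{seclink}

The linking conjecture \cite{BW} states that for disjoint sets $X$ and $Y$ in a matroid $M$, some minor $M'$ with ground set $X\cup Y$ satisfies $\kappa_{M'}(X)=\kappa_M(X,Y)$. Two matroids $M_1$ and $M_2$ on the same ground set \emph{satisfy intersection} if some set independent in both has a partition $I_1\cup I_2$ such that $\cl_{M_1}(I_1)\cup\cl_{M_2}(I_2)$ is the whole ground set.

We keep $G$, $M$ and the arc $R$ from the proof of Theorem \ref{example}. Let $R'$ be the image of $R$ under the reflection in the vertical line through $\frac12$. Put $X=E(R)$ and $Y=E(R')$. Both sets are independent.

\begin{prop}\label{linking}
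We have $\kappa_M(X,Y)=\infty$, but $\kappa_{M'}(X)$ is finite for every minor $M'$ of $M$ with ground set $X\cup Y$.
\end{prop}

\begin{proof}
By Lemmas \ref{nosep} and \ref{menger}, there are $k$ disjoint arcs from $R$ to $R'$ for every $k$. Shortening them and applying Lemma \ref{ladder} gives the first statement.

Let $M'=(M\sm Q)/P$, and let $\pi$ be the quotient map from $G\sm Q$ to the space $(G\sm Q)/P$ inducing $M'$. By Lemmas \ref{basic} and \ref{cross}, two vertices have the same image if and only if they are joined by an arc in $P$. Arcs in $P$ with different images are disjoint. So by Lemma \ref{noinf} the compact sets $\pi(R)$ and $\pi(R')$ meet in a finite set $S$ of vertices.

Let $s_X$ and $s_Y$ be bases of $X$ and $Y$ in $M'$. Any circle $C$ with $E(C)\se s_X\cup s_Y$ has edges from both sets. Each connected component of $C\sm S$ lies in $\pi(R)$ or in $\pi(R')$. So $C$ includes an arc in $s_X$ between two distinct vertices of $S$. Since $s_X$ is independent, there is at most one such arc for each pair of vertices. Removing one edge from each of these finitely many arcs makes $s_X\cup s_Y$ independent.
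\end{proof}

The last step is in the spirit of the deduction of the infinite Menger theorem from matroid intersection in \cite{ACF}. A connection between intersection and Problem 5.4 was already noted in \cite{OP}.

\begin{proof}[Proof of Theorem \ref{conjectures}]
The first statement is Proposition \ref{linking}. For the second, let $M_1=M/X\sm Y$ and $M_2=M/Y\sm X$, and suppose that $I=I_1\cup I_2$ witnesses intersection. Then $X\cup I$ and $Y\cup I$ are independent in $M$.

Let $A=X\cup\cl_{M_1}(I_1)$. Then $X\cup I_1$ is a base of $A$ and $Y\cup I_2$ is a base of $E\sm A$. Since $\kappa_M(A)\geq\kappa_M(X,Y)=\infty$, the set $X\cup Y\cup I$ cannot be made independent by removing finitely many elements.

On the other hand, $X$ and $Y$ are independent in the restriction $M'$ of $M/I$ to $X\cup Y$. By Proposition \ref{linking}, there is a finite set $F$ such that $(X\cup Y)\sm F$ is independent in $M'$. Its union with $I$ is independent in $M$, a contradiction.
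\end{proof}

By \cite[Proposition 3.6]{BCpc}, it follows that the planar matroids $M_1$ and $M_2^*$ are also a counterexample to the packing/covering conjecture.

Corollary \ref{analytic} uses its countability and definability assumptions only to make the ambient space induce a matroid. We do not know whether they are needed.

\begin{oque}
Is every strongly tame $3$-connected graphic matroid a minor of a $\Psi$-matroid?
\end{oque}

\end{document}
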